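\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{convention}[theorem]{Convention}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\cl}{cl}
\newcommand\restrict{\upharpoonright}
\newcommand\CC{\mathcal C}
\newcommand\RR{\mathbb R}
\newcommand\gen[1]{\langle #1\rangle}

\begin{document}

\title[Continuity on curves via cofinality]{A short proof of Ramakrishnan's theorem on definable functions continuous on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

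\begin{abstract}
Ramakrishnan characterized the types, and hence the non-oscillatory curves, in an o-minimal field along which every bounded definable function extends continuously to a closed definable set. We give a short proof that uses only the basic theorems of o-minimality. The scale condition in the characterization amounts to saying that certain elements generate cofinal substructures, and a bounded function whose value generates a cofinal substructure extends by a constant to the frontier of a cell. We also correct one clause in the printed statement.
\end{abstract}

\maketitle

\section{Introduction}

A bounded definable function in an o-minimal field is continuous on each cell of some decomposition, but it may have no limit at the frontier of a cell. One can try to repair this by shrinking the cell around a given curve. The curve need not be definable, as long as it does not oscillate across any definable set. Ramakrishnan \cite{Ram} studied the following question.

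\begin{question}\label{question}
For which non-oscillatory curves $\bar\gamma$ does every bounded definable function on $\bar\gamma$ extend continuously to the closure of a suitable definable set around an initial segment of $\bar\gamma$?
\end{question}

Some curves fail. His example, over the real field, is $\gen{t,-t/\ln t}$ with the function $\min(x_2/x_1,1)$.

The answer is stated in terms of the type of the curve. Call a type \emph{finite} if it lies in a bounded definable set. The variables of any type can be put in a \emph{decreasing} order, in which, roughly, larger infinitesimals appear before smaller ones. For a realization $\bar c$ of a type over $A$, the index $Q(i)$ marks the last coordinate up to the $i$-th that introduces a new infinitesimal, and is $0$ if none does. A cut is \emph{out of scale} on a substructure if no definable image of that substructure approaches it from either side. Precise definitions are in Sections \ref{s-background} and \ref{s-scale}.

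\begin{theorema}[Ramakrishnan]\label{thmA}
Let $p$ be a finite decreasing $n$-type over a subset $A$ of an o-minimal field $M$, and let $\bar c\models p$. The following are equivalent.
\begin{enumerate}
\item Whenever $F$ is a bounded $A$-definable function defined at $\bar c$, some $A$-definable set $C\ni\bar c$ has the property that $F\restrict C$ is continuous and extends continuously to $\cl(C)$.
\item For each $i\le n$ with $Q(i)>0$, the type $\tp(c_i/A\bar c_{<i})$ is algebraic, principal, or out of scale on $A\bar c_{<Q(i)}$.
\end{enumerate}
\end{theorema}

\begin{theorema}[Ramakrishnan]\label{thmB}
For a bounded non-oscillatory curve $\bar\gamma$ in $M^n$, the following are equivalent.
\begin{enumerate}
\item Whenever $F$ is a bounded $M$-definable function defined on an initial segment of $\bar\gamma$, some $M$-definable set $C$ containing an initial segment of $\bar\gamma$ has the property that $F\restrict C$ is continuous and extends continuously to $\cl(C)$.
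\item In some order of the coordinates, $\tp(\bar\gamma/M)$ is decreasing and satisfies \textup{(2)} of Theorem \ref{thmA} with $A=M$.
\end{enumerate}
\end{theorema}

The wording of (2) in Theorem \ref{thmA} needs a comment. In \cite{Ram} the requirement is imposed from some threshold $i_0$ on, and for $i<i_0$ it is asked only that $\tp(c_i/A)$ be non-principal. The proof there requires nothing of the indices with $Q(i)=0$ and uses the requirement at all the others, so the condition it works with is our (2). Read literally, however, the threshold can also exempt indices with $Q(i)>0$, and the equivalence is then false (Example \ref{threshold}).

The only earlier proof we know is the one in \cite{Ram}. It first normalizes the type and then rebuilds a cell one coordinate at a time, by a double induction that controls the oscillation of $F$ on fibers through ``good bounds.'' It relies on the Marker--Steinhorn theorem \cite{MS}, on curve selection, and on theorems about fiberwise closure and fiberwise continuity.

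We need none of these, because we work with the single element $y=F(\bar c)$. Let $N=\dcl(A\bar c_{<Q(n)})$. By monotonicity, the scale condition forces every element of $\dcl(A\bar c)\setminus N$ to generate a cofinal substructure over $N$. It follows that $y=s+\eta$, with $s\in N$ and $\eta$ infinitesimal over $N$. The term $s$ involves fewer coordinates and is handled by induction. If $\eta\neq0$, cofinality bounds the distance from $\bar c$ to the frontier of a cell from below by a function of $\eta$, and this one inequality cuts out the required set.

Several ingredients come from earlier work. Scale originates in \cite{MS}, and decreasing types in \cite{Ram}. The reading of (1) as a statement about the finite elements of $\dcl(A\bar c)$ appears in the introduction of \cite{Ram}, where it is credited to a referee. The point $\bar b$ of Lemma \ref{box} is the ``$i$-closure'' of \cite{Ram}, which is also used there to prove that (2) is necessary. Lemma \ref{principal} goes back to \cite{Marker}. Lemma \ref{growth} is a form of the uniform bounds on growth of \cite[C.4]{DM} and \cite{RamGrowth}, and Lemma \ref{extension} is in the spirit of the \L ojasiewicz inequality. All these lemmas are proved below.

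Section \ref{s-types} deduces Theorem \ref{thmB} from Theorem \ref{thmA}, and Section \ref{s-background} lists the facts we take from o-minimality. Section \ref{s-scale} defines scale and decreasing types and proves one lemma about each. Section \ref{s-cofinal} relates cofinality to continuous extension. Theorem \ref{thmA} is proved in Section \ref{s-main}.

Throughout, $M$ is an o-minimal expansion of a real closed field, and definable sets are interpreted in a monster model $\CC\succ M$. A \emph{model} is a small elementary substructure of $\CC$. For a model $B$ we put $B\gen{\bar a}=\dcl(B\bar a)$. We write $\bar c_{<i}$ for $\gen{c_1,\dots,c_{i-1}}$, $\cl$ for topological closure, and $|\cdot|$ for the sup norm. Unary functions are made total by extending them by $0$. An element $a$ is \emph{$B$-finite} if $|a|\le b$ for some $b\in B$. We write $\bar x\approx_B\bar y$ if $|\bar x-\bar y|<r$ for every positive $r\in B$.

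\section{From curves to types}\label{s-types}

\begin{definition}
A curve $\bar\gamma:(0,t_0)\cap M\to M^n$, definable or not, is \emph{non-oscillatory} if, for each $M$-definable $f:M^n\to M$, the value $f(\bar\gamma(t))$ is zero for all small $t>0$ or nonzero for all small $t>0$. We let $\tp(\bar\gamma/M)$ be the set of formulas over $M$ that hold of $\bar\gamma(t)$ for all small $t>0$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thmB} from Theorem \ref{thmA}]
Taking characteristic functions for $f$ shows that $\tp(\bar\gamma/M)$ is a complete type. It is finite because $\bar\gamma$ is bounded. An $M$-definable set contains an initial segment of $\bar\gamma$ exactly when it contains the realizations of this type. So (1) of Theorem \ref{thmB} is (1) of Theorem \ref{thmA} for $\tp(\bar\gamma/M)$. This statement does not depend on the order of the coordinates, and some order is decreasing, as we note after Definition \ref{decreasing}.
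\end{proof}

\section{O-minimal background}\label{s-background}

We use the following standard facts; see \cite[Chapters 3 and 6]{vdD} and, for exchange, \cite{PS}. Every set of the form $\dcl(A)$ is a model. For any model $B$:
\begin{itemize}
\item A $B$-definable subset of $\CC$ is a finite union of points of $B$ and open intervals with endpoints in $B\cup\{\pm\infty\}$.
\item (Monotonicity) Given a unary $B$-definable function, finitely many points of $B$ cut the line into open intervals on each of which the function is continuous, and constant or strictly monotone.
\item (Exchange) If $y\in B\gen a\setminus B$, then $B\gen y=B\gen a$.
\item (Cells) The domain of a $B$-definable function is a finite union of $B$-definable cells on which it is continuous. If $D$ is a cell, $\cl(D)\setminus D$ is closed.
\item A continuous definable function on an interval $[u,v]$ has a maximum and a minimum.
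\end{itemize}

An element $a$, or its type over $B$, is \emph{algebraic} if $a\in B$. It is \emph{principal} if $a\notin B$ and either $a$ is not $B$-finite or $a\approx_B b$ for some $b\in B$. In the remaining case it is \emph{non-principal}. The algebraic and principal types are the definable $1$-types. Over an arbitrary parameter set, these terms refer to its definable closure.

\begin{lemma}\label{principal}
Let $B$ be a model and $a\in\CC$.
\begin{enumerate}
\item[(a)] If $a$ is algebraic or non-principal over $B$, and $Y\ni a$ is $B$-definable, then $a\in[u,v]\subseteq Y$ for some $u\le v$ in $B$.
\item[(b)] The element $a$ is principal over $B$ if and only if $B$ is not cofinal in $B\gen a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts are trivial for $a\in B$, so let $a\notin B$.

(a) We have $a\in(u',v')\subseteq Y$ with $u',v'\in B\cup\{\pm\infty\}$. As $a$ is non-principal, both $(u',a)$ and $(a,v')$ meet $B$.

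(b) If $a$ is principal, then $|a|$ or some $1/|a-b|$ with $b\in B$ exceeds all of $B$. If $a$ is non-principal and $g$ is $B$-definable, then by (a), $g$ is continuous on some $[u,v]\ni a$ with $u,v\in B$. Its maximum there lies in $B$ and bounds $g(a)$.
\end{proof}

\begin{lemma}\label{near}
Let $B$ be a model and $G:X\to\CC$ a $B$-definable function. Suppose that $\bar x\in X$ and $\bar x\approx_B\bar b$, where $\bar b$ is a tuple from $B$. If $X$ is closed, then $\bar b\in X$. If $G$ is defined and continuous at $\bar b$, then $G(\bar x)\approx_BG(\bar b)$.
\end{lemma}
\begin{proof}
If $X$ is closed and $\bar b\notin X$, some ball about $\bar b$ misses $X$. If $G$ is continuous at $\bar b$ and $r\in B$ is positive, then $|G-G(\bar b)|<r$ on the part of $X$ in some ball about $\bar b$. Since $B\prec\CC$, either ball can be given a radius in $B$, and it then contains $\bar x$.
\end{proof}

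\section{Scale and decreasing types}\label{s-scale}

\begin{definition}
Let $N\subseteq B$ be models, and let $a$ be non-principal over $B$. A set $S\subseteq B$ is \emph{cofinal at $a$} if it meets $(u,a)$ for all $u<a$ in $B$, and \emph{coinitial at $a$} if it meets $(a,v)$ for all $v>a$ in $B$. The type $\tp(a/B)$ is \emph{out of scale on $N$} if, for each unary $B$-definable $f$, the set $f(N)$ has neither property. Parameter sets that are not models are replaced by their definable closures.
\end{definition}

By Lemma \ref{principal}(a), the requirement on $f(N)$ is just that some $B$-definable set contain $a$ and miss $f(N)$. We can move the function from $N$ to $a$.

\begin{lemma}\label{scale}
In this setting, $\tp(a/B)$ is out of scale on $N$ if and only if every $y\in B\gen a\setminus N$ lies in a $B$-definable set that misses $N$.
\end{lemma}
\begin{proof}
Suppose that the type is out of scale. If $y\in B$, take the set $\{y\}$. Otherwise exchange gives $a=f(y)$ with $f$ a $B$-definable function. Choose a $B$-definable $X\ni a$ missing $f(N)$, and take $f^{-1}(X)$.

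Conversely, let $f$ be $B$-definable. Since $a\notin B$, the fiber $f^{-1}(a)$ misses $N$ and, by monotonicity, is finite. It is thus a finite subset of $B\gen a\setminus N$, so it lies in a $B$-definable set $Y$ missing $N$. The complement of $f(\CC\setminus Y)$ contains $a$ and misses $f(N)$.
\end{proof}

\subsection*{Decreasing types}

\begin{convention}
From now on $p$ is an $n$-type over $A$ and $\bar c\models p$. We put $K=K_0=\dcl(A)$ and $K_i=K\gen{c_1,\dots,c_i}$.
\end{convention}

\begin{definition}\label{decreasing}
The type $p$ is \emph{decreasing} if, whenever $k<j\le n$, every positive element of $K_k$ is bounded below by a positive element of $K_{k-1}\gen{c_j}$. We let $Q(i)$ be the largest $k\le i$ such that $c_k$ is principal over $K_{k-1}$, or $0$ if there is no such $k$.
\end{definition}

Any type can be made decreasing by reordering its variables. Indeed, convex hulls of subfields are linearly ordered by inclusion, so at step $k$ we may choose a remaining coordinate $c_j$ for which the convex hull of $K_{k-1}\gen{c_j}$ is smallest.

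The next lemma is our only use of the hypotheses that $p$ is finite and decreasing.

\begin{lemma}\label{box}
Let $p$ be finite and decreasing, and let $c_k$ be principal over $N=K_{k-1}$. Then there are $\bar b\in N^n$ and a $K_k$-definable set $U\ni\bar c$ such that $\bar x\approx_N\bar b$ for all $\bar x\in U$.
\end{lemma}
\begin{proof}
For $j<k$, let $b_j=c_j$ and $I_j=\{c_j\}$. Fix a positive $\epsilon\in K_k$ with $\epsilon\approx_N0$, and let $j\ge k$. As $p$ is decreasing, $0<g(c_j)\le\epsilon$ for some $N$-definable $g$. By Lemma \ref{principal}(b), $c_j$ is principal over $N$. It is also $N$-finite, so $c_j\approx_Nb_j$ for some $b_j\in N$.

The $K_k$-definable set $\{t:0<g(t)\le\epsilon\}$ misses $N$, because $g(N)\subseteq N$. Let $I_j$ be its convex component containing $c_j$. For each positive $r\in N$, the set $I_j$ omits $b_j\pm r$ and so lies between these two points. Take $U=I_1\times\dots\times I_n$.
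\end{proof}

\section{Cofinality and continuous extension}\label{s-cofinal}

\begin{definition}
An element $y$ is \emph{continuous in $\bar c$} if $y=G(\bar c)$ for some continuous $K$-definable function $G$ whose domain is a closed set containing $\bar c$.
\end{definition}

Elements of $K$ are continuous in $\bar c$. So is the sum of two elements that are continuous in $\bar c$, as one sees by intersecting the domains.

\begin{lemma}\label{extension}
If $y\in K_i$ is $K$-finite and $K\gen y$ is cofinal in $K_i$, then $y$ is continuous in $\bar c$.
\end{lemma}
\begin{proof}
We may assume that $y\notin K$. We may also assume that $i=n$, since a continuous function with closed domain remains so when dummy variables are added. Write $y=F(\bar c)$, where $F$ is $K$-definable and continuous on a $K$-definable cell $D\ni\bar c$. Let $\delta(\bar x)$ be the distance from $\bar x$ to the closed set $Z=\cl(D)\setminus D$. (If $Z$ is empty, we are already done.) Then $\delta(\bar c)>0$. Applying cofinality to $1/\delta(\bar c)$, we get a $K$-definable $h$ with
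\[
0<h(y)\le\delta(\bar c).
\]
As $y$ is $K$-finite and not in $K$, it lies in an open interval with endpoints in $K$ on which $h$ is continuous and positive. Let $I$ be the half of this interval that contains $y$, including the midpoint $m$. Thus $I$ is $(s,m]$ or $[m,s)$, with $s,m\in K$. Put
\[
C=\{\bar x\in D: F(\bar x)\in I\text{ and }h(F(\bar x))\le\delta(\bar x)\}.
\]
This set is $K$-definable and contains $\bar c$. Define $G$ to be $F$ on $\cl(C)\cap D$ and $s$ on $\cl(C)\cap Z$. The first of these sets is open in $\cl(C)$, so $G$ is continuous at its points.

Let $\epsilon>0$. The set $\{t\in I:|t-s|\ge\epsilon\}$ is empty or a closed bounded interval, so $h$ has a lower bound $r>0$ on it. Hence $|F(\bar x)-s|<\epsilon$ for all $\bar x\in C$ with $\delta(\bar x)<r$. By continuity of $F$ and $\delta$, we get $|G(\bar x)-s|\le\epsilon$ for all $\bar x\in\cl(C)$ with $\delta(\bar x)<r$. So $G$ is also continuous at the points of $\cl(C)\cap Z$.
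\end{proof}

To apply this, we must be able to drop parameters from a cofinality statement.

\begin{lemma}\label{growth}
Let $E\subseteq N$ be models, and let $\eta\approx_N0$ with $\eta\ne0$. Then $E\gen\eta$ is cofinal in $N\gen\eta$.
\end{lemma}
\begin{proof}
Each element of $N\gen\eta$ involves finitely many parameters from $N$. Adjoining them one at a time, we reduce to the case $N=E\gen a$. If the conclusion fails, then $a$ is principal over $B=E\gen\eta$, by Lemma \ref{principal}(b). Since $|a|<1/|\eta|$, there is $e\in B$ with $a\approx_Be$. Then $0<|a-e|<|\eta|$, so $e\notin N$. By exchange, $1/\eta=g(e)$ for some $E$-definable $g$, and $g$ is continuous at $e$ because $e\notin E$. Lemma \ref{near} gives $g(a)\approx_B1/\eta$. This is absurd, since $g(a)\in N$ and $1/\eta$ is not $N$-finite.
\end{proof}

\section{Main result}\label{s-main}

We prove Theorem \ref{thmA} together with a third equivalent statement, which links the other two.

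\begin{theorem}\label{main}
Let $p$ be a finite decreasing $n$-type over $A$, and let $\bar c\models p$. The following are equivalent.
\begin{enumerate}
\item[(S1)] Whenever $F$ is a bounded $A$-definable function defined at $\bar c$, some $A$-definable set $C\ni\bar c$ has the property that $F\restrict C$ is continuous and extends continuously to $\cl(C)$.
\item[(S2)] For each $i\le n$ with $k=Q(i)>0$, the type $\tp(c_i/K_{i-1})$ is algebraic, principal, or out of scale on $K_{k-1}$.
\item[(S3)] For each $i\le n$ with $k=Q(i)>0$, and each $y\in K_i\setminus K_{k-1}$, the model $K_{k-1}\gen y$ is cofinal in $K_i$.
\end{enumerate}
\end{theorem}
\begin{proof}
First observe that (S1) is equivalent to the statement
\begin{equation}\tag{$*$}
\text{every $K$-finite element of $K_n$ is continuous in $\bar c$.}
\end{equation}
Indeed, truncating functions shows that these elements are exactly the values $F(\bar c)$ with $F$ as in (S1). A continuous extension of $F\restrict C$ to $\cl(C)$ is given by limits, so it is $K$-definable and shows that $F(\bar c)$ is continuous in $\bar c$. Conversely, if $F(\bar c)=G(\bar c)$ with $G$ continuous and $K$-definable on a closed set, we take for $C$ the set where $F$ and $G$ are defined and equal.

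\subsubsection*{\textup{(S1)} implies \textup{(S2)}}
Let $k=Q(i)>0$, $N=K_{k-1}$ and $B=K_{i-1}$, and suppose that $c_i$ is non-principal over $B$. Then $k<i$, so $K_k\subseteq B$. By Lemma \ref{scale}, it suffices to put each $y\in K_i\setminus N$ in a $B$-definable set missing $N$. Inversion permutes $\CC\setminus N$, so we may assume that $|y|\le1$. By ($*$), $y=G(\bar c)$ for a continuous $K$-definable $G$ with closed domain $X$.

Take $\bar b$ and $U$ from Lemma \ref{box}. By Lemma \ref{near}, $\bar b\in X$, and $z\approx_NG(\bar b)$ for all $z\in G(X\cap U)$. As $G(\bar b)\in N$, no other element of $N$ lies in $G(X\cap U)$. Thus the $B$-definable set $G(X\cap U)\setminus\{G(\bar b)\}$ contains $y$ and misses $N$.

\subsubsection*{\textup{(S2)} implies \textup{(S3)}}
We use induction on $i$. Let $k=Q(i)>0$, $N=K_{k-1}$ and $y\in K_i\setminus N$. If $i=k$, then $N\gen y=K_i$ by exchange. So let $i>k$ and $B=K_{i-1}$. Then $Q(i-1)=k$, and $B$ is cofinal in $K_i$ by Lemma \ref{principal}(b). By the same lemma, $y$ is algebraic or non-principal over $B$.

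Some $B$-definable set contains $y$ and misses $N$. This is trivial if $c_i\in B$, and otherwise follows from (S2) and Lemma \ref{scale}. By Lemma \ref{principal}(a), there are $u,v\in B$ with
\[
u\le y\le v\quad\text{and}\quad[u,v]\cap N=\emptyset.
\]
Let $z\in B$. By induction, there are $N$-definable functions $g_1,g_2$ with $g_1(u)>z$ and $g_2(v)>z$. The $N$-definable function $g=\max(g_1,g_2)$ is monotone on $[u,v]$, because this interval contains no point of $N$. Therefore
\[
g(y)\ge\min(g(u),g(v))>z.
\]
Since $B$ is cofinal in $K_i$, so is $N\gen y$.

\subsubsection*{\textup{(S3)} implies \textup{(S1)}}
We show by induction on $i$ that every $K$-finite $y\in K_i$ is continuous in $\bar c$. The case $i=0$ is trivial, and the case $i=n$ is ($*$). If $Q(i)=0$, then $K$ is cofinal in $K_i$ by Lemma \ref{principal}(b), and Lemma \ref{extension} applies.

Now let $k=Q(i)>0$ and $N=K_{k-1}$. By induction we may assume that $y\notin N$. Then $N\gen y$ is cofinal in $K_i$ by (S3), while $N$ is not, since $c_k$ is principal over $N$. By Lemma \ref{principal}(b), $y$ is principal over $N$. As $y$ is $N$-finite, we can write
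\[
y=s+\eta,\qquad s\in N,\quad\eta\approx_N0,\quad\eta\ne0.
\]
Both terms are $K$-finite, and $s$ is continuous in $\bar c$ by induction. By Lemma \ref{growth}, $K\gen\eta$ is cofinal in $N\gen\eta=N\gen y$, hence in $K_i$. So $\eta$ is continuous in $\bar c$ by Lemma \ref{extension}, and therefore so is $y$.
\end{proof}

The last two implications do not use Lemma \ref{box}. Thus (S2) implies (S1) for every type, whether or not it is finite or decreasing.

We end with the example promised in the introduction. It shows that an index $i$ with $Q(i)>0$ cannot be exempted from (S2) merely because $c_1,\dots,c_i$ are all non-principal over $A$.

\begin{example}\label{threshold}
Let $A=M$ be the ordered field of real algebraic numbers, and regard $\RR$ as a model. Take algebraically independent reals $\sigma,\tau\in(0,1)$ and a positive $\epsilon\approx_\RR0$, and put
\[
\bar c=\gen{\sigma,\ \sigma+\epsilon,\ \sigma+\tau\epsilon,\ \sigma+\epsilon}.
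\]
The type of $\bar c$ over $A$ is finite. It is also decreasing. For $k=1$, the requirement of Definition \ref{decreasing} holds because $K_1$ is archimedean. For $j>k\ge2$, it holds because $K_{k-1}\gen{c_j}$ contains $\epsilon$ or $\tau\epsilon$, and the powers of either are coinitial among the positive elements of $\RR\gen\epsilon$.

Each $c_i$ is non-principal over $A$, and $c_4$ is algebraic over $K_3$. So the condition printed in \cite[Theorem 6.1]{Ram} holds with $i_0=4$. Yet (S1) fails. Otherwise ($*$) would give
\[
\tau=\frac{c_3-c_1}{c_2-c_1}=G(\bar c)
\]
for a continuous $A$-definable $G$ with closed domain. By Lemma \ref{near} with $B=\RR$, we would have $\tau\approx_\RR G(\sigma,\sigma,\sigma,\sigma)$. Both sides are real, so they would be equal, making $\tau$ algebraic over $\mathbb Q(\sigma)$.
\end{example}

\end{document}
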